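\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Maximal inequalities for stochastic convolutions]{The best constant and the exact hypothesis in the maximal inequality for stochastic convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Neerven and Veraar proved an $L^p$-maximal inequality for stochastic convolutions with a contractive $C_0$-evolution family $S$ on a $(2,D)$-smooth Banach space, with constant $10D\sqrt p$ for $p\ge2$. We show that for all $0<p<\infty$ the inequality holds with the constant of the Bessel process of dimension $D^2$, which for $p\ge 2$ is at most $\sqrt p+\sqrt{p+D^2-2}$. The order $\sqrt p+D$ is optimal. On a Hilbert space the best constant is, for every contractive $S$ and every $p$, exactly the best constant in the scalar Burkholder--Davis--Gundy inequality.

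For an arbitrary evolution family, we show that the maximal inequality holds if and only if the family becomes contractive after a time-dependent $2$-smooth renorming. The best constant is then asymptotic to $2\sqrt p\,\sup\|S(t,s)\|$ as $p\to\infty$. An example shows that, even on a Hilbert space, the renorming cannot always be chosen Hilbertian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S=(S(t,s))_{0\le s\le t\le T}$ be a $C_0$-evolution family on a Banach space $X$, let $W$ be an $H$-cylindrical Brownian motion, and let $g$ be a progressively measurable process with values in the space $\gamma(H,X)$ of $\gamma$-radonifying operators. The stochastic convolution
\[
u_t:=\int_0^tS(t,s)g_s\ud W_s,\qquad t\in[0,T],
\]
is the mild solution of ${\rm d}u_t=A(t)u_t\ud t+g_t\ud W_t$, $u_0=0$, when $S$ is generated by operators $A(t)$. This paper concerns the maximal inequality
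\begin{equation}\label{eq:max}
\Big\|\sup_{t\in[0,T]}\|u_t\|\Big\|_p\le C\,\big\|[g]\big\|_p,\qquad
[g]:=\Big(\int_0^T\|g_t\|_{\gamma(H,X)}^2\ud t\Big)^{1/2},
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $C_p(S)\in(0,\infty]$ for the least constant $C$ that works for all $g$.

The study of \eqref{eq:max} goes back to Kotelenez \cite{Kot}. For contraction semigroups on Hilbert spaces, Hausenblas and Seidler \cite{HS} reduced it by dilation to the Burkholder--Davis--Gundy inequality for Hilbert space-valued martingales. In $2$-smooth spaces, Seidler \cite{Sei} obtained the order $\sqrt p$ for $S\equiv I$, and van Neerven and Zhu \cite{NZ} proved \eqref{eq:max} for contraction semigroups. The main theorem of van Neerven and Veraar \cite[Theorem 4.1]{NV} covers all contractive evolution families on $(2,D)$-smooth spaces and gives
\[
C_p(S)\le 10D\sqrt p,\qquad 2\le p<\infty.
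\]
Cox and van Winden \cite{CW} gave another proof, which yields the same constant for $p\ge1$ and extends to countable families of convolutions.

Whether contractivity can be omitted was open until Veraar and van Winden \cite{VvW} found counterexamples on Hilbert spaces. For exponentially stable semigroups on such spaces they showed that a lower square function estimate is necessary, and that it is not sufficient. For analytic semigroups a two-sided square function estimate is sufficient \cite{Sei,VW,VvW}. As far as we know, no necessary and sufficient condition has been available.

We address the two questions that remain:
\begin{itemize}
\item What is the best constant in the contractive case?
\item For which evolution families does \eqref{eq:max} hold?
\end{itemize}

For $\delta\ge1$ and $0<p<\infty$, let $\beta_{p,\delta}$ be the least constant such that the Bessel process $R$ of dimension $\delta$, started at $0$, satisfies
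\begin{equation}\label{eq:beta}
\Big\|\sup_{t\le\tau}R_t\Big\|_p\le\beta_{p,\delta}\|\tau^{1/2}\|_p
\end{equation}
for all bounded stopping times $\tau$. Let $b_p$ be defined in the same way with $R=|B|$, where $B$ is a real Brownian motion. This is the best constant in the scalar Burkholder--Davis--Gundy inequality, and $b_p=\beta_{p,1}$.

\begin{theorem}\label{thm:A}
Let $S$ be a $C_0$-evolution family of contractions on a $(2,D)$-smooth Banach space $X$. Then
\[
b_p\le C_p(S)\le\beta_{p,D^2},\qquad 0<p<\infty,
\]
and in particular
\[
C_p(S)\le\sqrt p+\sqrt{p+D^2-2},\qquad 2\le p<\infty.
\]
If $X$ is a Hilbert space, then $C_p(S)=b_p$ for all $0<p<\infty$. For every $D\ge1$ there is a $(2,D)$-smooth space on which $C_p(I)\ge\max\{b_p,D\}$ for all $0<p<\infty$.
\end{theorem}

Let $z_p\le b_p$ be the least constant in $\|B_\tau\|_p\le z_p\|\tau^{1/2}\|_p$. It was identified by Davis \cite{Dav}. We have $z_p\ge\|B_1\|_p\ge\frac12\sqrt p$ for $p\ge2$, and $z_p/\sqrt p\to2$ as $p\to\infty$ (see \cite{CK}). Thus for $p\ge 2$ the optimal constant over all $(2,D)$-smooth spaces has order $\sqrt p+D$ rather than $D\sqrt p$. Moreover, the ratio of our upper and lower bounds tends to $1$ when $p/D^2\to\infty$, and also when $p/D^2\to0$. For fixed $p$ and $D>1$ we do not determine the exact optimum. For $D=1$ it is $b_p$; here $b_2=2$, and we know of no closed formula for other $p$.

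The second result removes the contractivity assumption. Put
\[
M_S:=\sup_{0\le s\le t\le T}\|S(t,s)\|.
\]

\begin{theorem}\label{thm:B}
Let $S$ be a $C_0$-evolution family on a Banach space $X$ of martingale type $2$. The following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $C_p(S)<\infty$ for some $2\le p<\infty$;
\item $C_p(S)<\infty$ for all $0<p<\infty$, and $u$ has a continuous modification whenever $[g]<\infty$ almost surely;
\item there are norms $(|\cdot|_t)_{t\in[0,T]}$, uniformly equivalent to the norm of $X$ and $(2,D)$-smooth with $D$ independent of $t$, such that $|S(t,s)x|_t\le|x|_s$ for all $x\in X$ and $s\le t$.
\end{enumerate}
If $S(t,s)=S(t-s)$ for a $C_0$-semigroup, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{3}
\item there are an equivalent $2$-smooth norm $|\cdot|$ and $\omega\ge0$ such that $|S(t)x|\le e^{\omega t}|x|$ for all $x\in X$ and $t\ge0$.
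\end{enumerate}
Furthermore, for all $2\le p<\infty$,
\begin{equation}\label{eq:twosided}
\max\Big\{M_Sz_p,\ \frac{C_2(S)}{\sqrt2}\Big\}\le C_p(S)\le 2M_S\sqrt p+\sqrt2\,C_2(S).
\end{equation}
\end{theorem}

So $C_p(S)\eqsim M_S\sqrt p+C_2(S)$ with absolute constants, for each individual family $S$. If these numbers are finite, then $C_p(S)/\sqrt p\to2M_S$. In \cite[Section 2.1]{NV} it was asked whether a semigroup on a space of martingale type $2$ can be made contractive by a $2$-smooth renorming. Up to the factor $e^{\omega t}$, Theorem \ref{thm:B} shows that this is possible precisely when \eqref{eq:max} holds. For semigroups on Hilbert spaces, the independence of $p$ was already noted in \cite{VvW}.

On a Hilbert space one might expect that the norm in (4) can be taken Hilbertian. This is false.

\begin{theorem}\label{thm:C}
There is an analytic $C_0$-semigroup $S$ on a Hilbert space which satisfies \eqref{eq:max} for all $p$ and $T$, but for which no equivalent Hilbertian norm satisfies $|S(t)x|\le e^{\omega t}|x|$ for some $\omega$ and all $x$ and $t$.
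\end{theorem}

A two-sided square function estimate would supply such a norm, so that sufficient condition is not necessary.

The proof of Theorem \ref{thm:A} dominates $\|u_t\|^2$ by a semimartingale which has the drift of a squared Bessel process and a smaller diffusion coefficient. The main point, proved in Section \ref{sec:comp}, is that the Bessel process is extremal among these. Earlier comparisons of vector-valued martingales with low-dimensional processes are due to Kallenberg and Sztencel \cite{KS}, who reduce Hilbert space to $\R^2$, and to Ding, Lee and Peres \cite{DLP} for smooth spaces. We use the value function of an optimal stopping problem, as Schachermayer and Stebegg \cite{SS} did for the reverse scalar inequality. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, where the renorming is modelled on Pisier's \cite{Pis}. Theorem \ref{thm:C} is proved in Section \ref{sec:ex}.

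\section{Preliminaries}

All spaces are real and non-zero. We fix a filtered probability space and an $H$-cylindrical Brownian motion $W$ with respect to its filtration. For a real process $Y$ we write $\ov Y_t:=\sup_{s\le t}Y_s$.

\subsection{Stochastic integration in $2$-smooth spaces}

A norm is \emph{$(2,D)$-smooth}, where $D\ge1$, if
\[
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2,\qquad x,y\in X,
\]
and \emph{$2$-smooth} if this holds for some $D$. Hilbert spaces are $(2,1)$-smooth, and $L^r$ is $(2,\sqrt{r-1})$-smooth for $2\le r<\infty$ \cite[Proposition 2.1]{Pin}. A space has martingale type $2$ if and only if it has an equivalent $2$-smooth norm \cite{Pis}. This is assumed of $X$ throughout.

A \emph{$C_0$-evolution family} is a strongly continuous family of bounded operators with $S(t,t)=I$ and $S(t,s)S(s,r)=S(t,r)$. For $G=\sum_ih_i\otimes x_i$ with $(h_i)$ orthonormal, $\|G\|_{\gamma(H,X)}^2=\E\|\sum_i\gamma_ix_i\|^2$, where the $\gamma_i$ are independent standard Gaussian variables. This norm dominates the operator norm.

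By a \emph{step process} we mean a bounded adapted step process with values in a finite-dimensional subspace of $H\otimes X$. Step processes are dense among the progressively measurable $g$ with $\|[g]\|_p<\infty$. The stochastic integral exists whenever $[g]<\infty$ almost surely, and
\begin{equation}\label{eq:L2}
\E\Big\|\int_0^Tg_t\ud W_t\Big\|^2\le c_X\,\E[g]^2;
\end{equation}
see \cite[Section 2.2]{NV}. If $g$ is a step process, then $u$ has a continuous modification for every $C_0$-evolution family. This follows from the factorisation method \cite[Proposition 4.4]{NV}. In the definition of $C_p(S)$ we read the left-hand side of \eqref{eq:max} as $\sup_F\|\max_{t\in F}\|u_t\|\,\|_p$, where $F$ runs through the finite subsets of $[0,T]$. For continuous $u$ this makes no difference.

We use Lenglart's extrapolation argument in the following form.

\begin{lemma}\label{lem:leng}
Let $\xi,\eta\ge0$ be random variables with $\E(\xi\one_{\{\eta<\la\}})\le\E(\eta\wedge\la)$ for all $\la>0$. Then $\E\xi^k\le2\E\eta^k$ for $0<k<1$.
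\end{lemma}

\begin{proof}
We have $\E(\xi\wedge\la)\le\E(\eta\wedge\la)+\la\P(\eta\ge\la)\le2\E(\eta\wedge\la)$. Now use $x^k=k(1-k)\int_0^\infty(x\wedge\la)\la^{k-2}\ud\la$.
\end{proof}

\subsection{Bessel processes}

Fix $\delta\ge1$ and a real Brownian motion $B$. Let $\mathscr T$ be the set of bounded stopping times of its filtration. For $y\ge0$ let $Z^y$ be the strong solution of
\[
{\rm d}Z_t=\delta\ud t+2\sqrt{Z_t}\ud B_t,\qquad Z_0=y
\]
(see \cite[Chapter XI]{RY}). In \eqref{eq:beta} we take $R=\sqrt{Z^0}$ and $\tau\in\mathscr T$. The process $\la Z^y_{\cdot/\la}$ has the law of $Z^{\la y}$, and $Z^y_t>0$ almost surely for each $t>0$.

The process $\sqrt{Z^y}$ equals $\sqrt y+B$ plus a non-decreasing term. This term is $\frac{\delta-1}2\int_0^\cdot(Z^y_s)^{-1/2}\ud s$ if $\delta>1$, and the Skorokhod reflection term if $\delta=1$. Consequently
\begin{equation}\label{eq:couple}
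\sqrt{Z^y_t}\ge\sqrt y+B_t,\qquad \Big|\sqrt{Z^y_t}-\sqrt{Z^{y'}_t}\Big|\le|\sqrt y-\sqrt{y'}|.
\end{equation}

\begin{proposition}\label{prop:beta}
For $p\ge2$ we have $\beta_{p,\delta}\le\sqrt p+\sqrt{p+\delta-2}$. For $0<p<2$ we have $\beta_{p,\delta}\le2^{1/p}\beta_{2,\delta}$.
\end{proposition}

\begin{proof}
Let $Z=Z^0$ and $\tau\in\mathscr T$ with $\E\tau>0$. For $p\ge2$ put
\[
q=p/2,\quad P=\sqrt p,\quad Q=\sqrt{p+\delta-2},\quad c=(P+Q)^2,\quad r=P/Q\le\sqrt2.
\]

\emph{Step 1.} For $a\ge1$, the process $Z_t^a-k_a\int_0^tZ_s^{a-1}\ud s$ is a martingale, where $k_a=a(2a-2+\delta)$. Take $a=q+\frac12PQ$, so that $k_a/(a-q)=c$. Let $\mu$ be the measure $\one_{\{t\le\tau\}}t^{q-1}\ud t\ud\P$, normalised to have mass one, and let $\xi=Z_t/t$. By scaling, $\xi\in L^a(\mu)$ and $\E(t^{q-a}Z_t^a)\to0$ as $t\downarrow0$. It\^o's formula for the non-negative process $t^{q-a}Z_t^a$ therefore gives
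\[
(a-q)\int\xi^a\ud\mu\le k_a\int\xi^{a-1}\ud\mu.
\]
By H\"older's inequality $\|\xi\|_{L^a(\mu)}\le c$, and hence
\[
\E Z_\tau^q=\frac{k_q}q\,\E\tau^q\int\xi^{q-1}\ud\mu\le Q^2c^{q-1}\E\tau^q.
\]

\emph{Step 2.} We rederive Pedersen's Doob inequality for Bessel processes \cite{Ped}. Let $\nu=1-\delta/2$ and $\phi(y)=\int_\alpha^{y\vee\alpha}s^{\nu-1}\ud s$, where $\alpha\in(0,1)$ is chosen so that $\phi(1)=1/q$. Thus $\alpha^\nu=1-\nu/q=r^{-2}$ if $\nu\ne0$, and $\alpha=e^{-1/q}$ if $\nu=0$.

Since $\delta\phi'+2y\phi''=0$ on $(\alpha,\infty)$, the It\^o--Tanaka formula shows that $\phi(Z/\la)$ is a submartingale. Hence $\P(\ov Z_\tau\ge\la)\le q\,\E\phi(Z_\tau/\la)$. Integration against $q\la^{q-1}\ud\la$ gives
\[
\E\ov Z_\tau^q\le\frac{q\,\alpha^{\nu-q}}{q-\nu}\E Z_\tau^q=\alpha^{-q}\E Z_\tau^q.
\]
Here
\[
\log\alpha^{-q}=\frac{r^2\log r^2}{r^2-1}\le r\le2\log(1+r),
\]
where the fraction is read as $1$ if $r=1$. As $(1+r)^2Q^2=c$, Step 1 yields $\E\ov Z_\tau^q\le c^q\,\E\tau^q$.

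\emph{Step 3.} For $p<2$, apply Lemma \ref{lem:leng} to $\ov Z_\tau$ and $\beta_{2,\delta}^2\tau$.
\end{proof}

\section{A comparison theorem for Bessel processes}\label{sec:comp}

\begin{theorem}\label{thm:comp}
Let $\delta\ge1$ and $0<p<\infty$. Let $A$ be a continuous adapted non-decreasing process and $L$ a continuous local martingale, both starting at $0$. Suppose that
\[
Y:=\delta A+L\ge0\qquad\text{and}\qquad{\rm d}\langle L\rangle\le4Y\ud A.
\]
Then $\E\ov Y_\infty^{\,p/2}\le\beta_{p,\delta}^p\,\E A_\infty^{p/2}$.
\end{theorem}

The constant is optimal, since $Y$ may be a stopped copy of $Z^0$. The proof needs four lemmas. Put $q=p/2$ and fix $C>\beta_{p,\delta}^p$. For $\xi=(y,m,t)$ with $0\le y\le m$ and $t\ge0$, define
\[
G(\xi)=m^q-Ct^q,\qquad \xi_s=(Z^y_s,\,m\vee\ov Z^y_s,\,t+s),\qquad V(\xi)=\sup_{\tau\in\mathscr T}\E G(\xi_\tau).
\]
We call $\tau$ \emph{$\eta$-optimal} for $\xi$ if $\E G(\xi_\tau)\ge V(\xi)-\eta$.

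\begin{lemma}\label{lem:basic}
The function $V$ is lower semicontinuous and homogeneous of degree $q$. It satisfies $G(\xi)\le V(\xi)\le c\,m^q$ for some constant $c$, and
\begin{equation}\label{eq:dpp}
\E V(\xi_\sigma)\le V(\xi),\qquad\sigma\in\mathscr T.
\end{equation}
\end{lemma}

\begin{proof}
Homogeneity follows from scaling, and $\tau=0$ gives $V\ge G$. By \eqref{eq:couple},
\[
(m\vee\ov Z^y_\tau)^q\le\Big(\sqrt m+\sqrt{\ov Z^0_\tau}\Big)^p\le c\,m^q+C\beta_{p,\delta}^{-p}(\ov Z^0_\tau)^q
\]
for a suitable $c$, which gives the upper bound.

Also by \eqref{eq:couple}, each function $J_\tau(\xi):=\E G(\xi_\tau)$ is continuous. So $V$ is lower semicontinuous, and by Lindel\"of's theorem $V=\sup_kJ_{\tau_k}$ for a sequence in $\mathscr T$ with $\tau_1=0$. At time $\sigma$, choose the first $k\le N$ maximising $J_{\tau_k}(\xi_\sigma)$ and apply the rule $\tau_k$ to $B_{\sigma+\cdot}-B_\sigma$. The strong Markov property gives $\E\max_{k\le N}J_{\tau_k}(\xi_\sigma)\le V(\xi)$. Now let $N\to\infty$.
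\end{proof}

The next lemma is the key step. It combines scaling with the lattice argument used for submodular optimisation problems (cf.\ \cite{Top}).

\begin{lemma}\label{lem:submod}
Let $q\ge1$, $0<y<y'\le m$ and $0\le t<t'$. Then
\[
V(y',m,t')-V(y',m,t)\le V(y,m,t')-V(y,m,t).
\]
\end{lemma}

\begin{proof}
Put $\la=y'/y>1$ and $Z=Z^y$, and let
\[
P(t,s)=(m\vee\ov Z_s)^q-C(t+s)^q,\qquad P'(t,s)=(m\vee\la\ov Z_s)^q-C(t+\la s)^q.
\]
Then $V(y,m,t)=\sup_\tau\E P(t,\tau)$ and, by scaling, $V(y',m,t)=\sup_\tau\E P'(t,\tau)$.

The function $\la^{-q}P'(t,s)$ arises from $P(t,s)$ on replacing $(m,t)$ by $(m/\la,t/\la)$. Lowering $m$ increases the increments of $s\mapsto(m\vee\ov Z_s)^q$. Since $q\ge1$, lowering $t$ decreases the increments of $s\mapsto(t+s)^q$. Hence
\begin{equation}\label{eq:incr}
P'(t,s')-P'(t,s)\ge\la^q\big(P(t,s')-P(t,s)\big),\qquad s\le s'.
\end{equation}

Let $\tau$ be $\eta$-optimal for $(y,m,t)$ and let $\sigma\in\mathscr T$ be arbitrary. Then
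\[
\Delta:=\E\big(P(t,\tau)-P(t,\sigma\wedge\tau)\big)\ge-\eta.
\]
Applying \eqref{eq:incr} on $\{\sigma<\tau\}$ we obtain
\[
\E\big(P'(t,\sigma\vee\tau)-P'(t,\sigma)\big)\ge\la^q\Delta\ge\Delta-(\la^q-1)\eta.
\]
Since $\la\sigma\ge\sigma\wedge\tau$, convexity of $s\mapsto s^q$ gives
\[
P'(t,\sigma)-P'(t',\sigma)\ge P(t,\sigma\wedge\tau)-P(t',\sigma\wedge\tau).
\]
Take expectations and add the last two inequalities:
\[
\E P'(t,\sigma\vee\tau)+\E P(t',\sigma\wedge\tau)\ge\E P'(t',\sigma)+\E P(t,\tau)-(\la^q-1)\eta.
\]
The left-hand side is at most $V(y',m,t)+V(y,m,t')$. Take the supremum over $\sigma$ and let $\eta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:neumann}
Let $J\subseteq(0,\infty)$ be a compact interval and put
\[
\omega_J(\eps)=\sup\Big\{\frac{V(y,m',t)-V(y,m,t)}{m'-m}:\ y,t\in J,\ y\le m<m'\le y+\eps\Big\}.
\]
Then $\omega_J(\eps)\to0$ as $\eps\downarrow0$.
\end{lemma}

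\begin{proof}
The quotients are non-negative. By compactness it suffices to show that they tend to $0$ along sequences with $\xi^n:=(y_n,m_n',t_n)\to\xi:=(y,y,t)$, where $y,t>0$.

Let $\tau_n$ be $\eta_n$-optimal for $\xi^n$, with $\eta_n=(m_n'-m_n)/n$. Using $\tau_n$ also for $(y_n,m_n,t_n)$, we see that the $n$th quotient is at most
\[
\frac1n+\frac{(m_n')^q-m_n^q}{m_n'-m_n}\,\P(\ov Z^{y_n}_{\tau_n}<m_n').
\]
It remains to show that this probability tends to $0$.

By \eqref{eq:couple}, $\E(\ov Z_s^y)^q-y^q\ge c'\sqrt s$ for small $s$ and some $c'>0$, whereas $(t+s)^q-t^q=O(s)$. So $V(\xi)>G(\xi)$. By lower semicontinuity, $V-G$ is bounded below by a positive constant on a neighbourhood $O$ of $\xi$. By \eqref{eq:dpp} we have $\E(V-G)(\xi^n_{\tau_n})\le\eta_n$, and therefore $\P(\xi^n_{\tau_n}\in O)\to0$.

For any $r>0$,
\[
\P(\ov Z^{y_n}_{\tau_n}<m_n')\le\P(\xi^n_{\tau_n}\in O)+\P(\ov Z^{y_n}_r<m_n')+\P(\xi^n_s\notin O\text{ for some }s\le r).
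\]
The second term tends to $0$ by \eqref{eq:couple}, because $\ov B_r>0$ almost surely. The upper limit of the third is arbitrarily small if $r$ is small, again by \eqref{eq:couple}.
\end{proof}

Let $0<\eps<1$, let $\chi\in C_c^\infty(0,\eps)$ be a probability density, and put
\[
U(y,m,t)=\iint V(y,m+a,t+b)\chi(a)\chi(b)\ud a\ud b.
\]
This function is lower semicontinuous by Fatou's lemma. For $y>0$, homogeneity gives
\[
U(y,m,t)=y^{q+2}\int_1^\infty\!\!\int_0^\infty V(1,m',t')\chi(ym'-m)\chi(yt'-t)\ud t'\ud m'.
\]
So $U$ is the restriction of a function that is smooth in all three variables on $\{y>0\}$.

\begin{lemma}\label{lem:pde}
For $0<y\le m$ and $t>0$ we have
\[
U_t+\delta U_y+2yU_{yy}\le0\qquad\text{and}\qquad U_t+\delta U_y\le0.
\]
\end{lemma}

\begin{proof}
Fix $m$ and omit it from the notation. Let $\sigma_{y'}$ be the time at which $Z^y$ first hits $y'$. By \eqref{eq:dpp},
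\begin{equation}\label{eq:dppU}
\E U(Z^y_\sigma,t+\sigma)\le U(y,t)\qquad\text{if }0\le y\le m,\ \sigma\in\mathscr T,\ \sigma\le\sigma_m.
\end{equation}
Dynkin's formula gives the first inequality for $y<m$, and continuity gives it for $y=m$.

For the second inequality it suffices to prove that
\begin{equation}\label{eq:transport}
U(y',t)-U(y,t)\le-U_t(y',t)\,\frac{y'-y}\delta,\qquad0<y<y'\le m,
\end{equation}
and to let $y\uparrow y'$. We use that $\E Z^y_\sigma=y+\delta\E\sigma$ for $\sigma\in\mathscr T$, which also implies $\E\sigma_{y'}=(y'-y)/\delta$.

\emph{The case $q\le1$.} Here $V$ is a supremum of convex functions of $t$, so $U$ is convex in $t$. Apply \eqref{eq:dppU} to $\sigma_{y'}\wedge n$. Since $U(\cdot,t)\ge-C(t+1)^q$, Fatou's lemma and convexity give
\[
U(y,t)\ge\E U(y',t+\sigma_{y'})\ge U(y',t)+U_t(y',t)\,\E\sigma_{y'}.
\]
This is \eqref{eq:transport}.

\emph{The case $q>1$.} Fix $y'$, $t$ and $\ell<U_t(y',t)$, and choose $h>0$ such that $U_t(y',\cdot)>\ell$ on $[t,t+h]$. Let $0\le y<y'$ and $\sigma=\sigma_{y'}\wedge h$. Almost surely $\sigma>0$ and $0<Z_\sigma^y\le y'$, so Lemma \ref{lem:submod} gives
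\[
U(Z^y_\sigma,t+\sigma)-U(Z^y_\sigma,t)\ge U(y',t+\sigma)-U(y',t)>\ell\sigma.
\]
Together with \eqref{eq:dppU}, this shows that the function $\psi(y)=U(y,t)+\ell y/\delta$ satisfies $\E\psi(Z^y_\sigma)<\psi(y)$. Being lower semicontinuous, $\psi$ has a minimum on $[0,y']$, and it can only be attained at $y'$. Letting $\ell\uparrow U_t(y',t)$ in $\psi(y')\le\psi(y)$ we obtain \eqref{eq:transport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $\kappa,N>0$. Let $\tau=N\wedge\inf\{s:Y_s+A_s\ge N\}$ and
\[
\zeta_s=(Y_s+\kappa,\ \ov Y_s+\kappa,\ A_s+\kappa).
\]
We can write ${\rm d}\langle L\rangle=4\theta(Y+\kappa)\ud A$ with $0\le\theta\le1$. By It\^o's formula,
\[
{\rm d}U(\zeta)=\big(U_t+\delta U_y+2\theta(Y+\kappa)U_{yy}\big)\ud A+U_m\ud\ov Y+U_y\ud L.
\]
The coefficient of ${\rm d}A$ is a convex combination of the two expressions in Lemma \ref{lem:pde}, so it is non-positive. The measure ${\rm d}\ov Y$ is carried by $\{Y=\ov Y\}$. On this set, up to time $\tau$, we have $U_m\le\omega_J(2\eps)$ with $J=[\kappa,N+\kappa+1]$. The last term, stopped at $\tau$, is a martingale. Hence, by Lemma \ref{lem:basic},
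\[
\E\big(\ov Y_\tau^q-C(A_\tau+\kappa+\eps)^q\big)\le\E U(\zeta_\tau)\le c(\kappa+\eps)^q+N\omega_J(2\eps).
\]
Let $\eps\downarrow0$, using Lemma \ref{lem:neumann}. Then let $\kappa\downarrow0$, $N\to\infty$ and $C\downarrow\beta_{p,\delta}^p$, in this order.
\end{proof}

\begin{corollary}\label{cor:BDG}
Let $0<p<\infty$. Then $\beta_{p,1}=b_p$, and every continuous local martingale $N$ with values in a Hilbert space and $N_0=0$ satisfies
\[
\Big\|\sup_{t\ge0}\|N_t\|\Big\|_p\le b_p\big\|\langle N\rangle_\infty^{1/2}\big\|_p.
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:comp} applies with $\delta=1$, $Y=\|N\|^2$ and $A=\langle N\rangle$. It gives the inequality with constant $\beta_{p,1}$, and in particular $b_p\le\beta_{p,1}$. Conversely, $B^2$ is the squared Bessel process of dimension $1$ driven by $\int{\rm sgn}(B)\ud B$, and stopping times of this Brownian motion are stopping times of $B$. So $\beta_{p,1}\le b_p$.
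\end{proof}

\section{Maximal inequalities for stochastic convolutions}\label{sec:main}

\subsection{The main estimate}

Let $\Lambda,K>0$. We call a family $(\rho_t)_{t\in[0,T]}$ of squares of norms on $X$ \emph{$(\Lambda,K)$-admissible} for $S$ if, for all $x,y\in X$ and $s\le t$,
\begin{enumerate}[\rm(a)]
\item $\|x\|^2\le\rho_t(x)\le\Lambda^2\|x\|^2$;
\item $\rho_t(x+y)+\rho_t(x-y)\le2\rho_t(x)+2K^2\|y\|^2$;
\item $\rho_t(S(t,s)x)\le\rho_s(x)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $S$ has a $(\Lambda,K)$-admissible family, and put $\delta=\max\{1,K^2/\Lambda^2\}$. Then $u$ has a continuous modification whenever $[g]<\infty$ almost surely, and
\[
C_p(S)\le\Lambda\beta_{p,\delta},\qquad0<p<\infty.
\]
\end{theorem}

\begin{proof}
Increasing $K$ if necessary, we may assume that $K^2=\delta\Lambda^2$. Step 1 is a finite-dimensional form of the It\^o inequality of \cite{NZ}, and Step 2 uses the splitting scheme of \cite{Kot,NV}.

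\smallskip
\emph{Step 1.} Let $\rho$ be the restriction of some $\rho_t$ to a finite-dimensional subspace $E$. The function $r\mapsto\rho(x+ry)$ is convex, and by (b) it becomes concave when $K^2r^2\|y\|^2$ is subtracted. So it is differentiable, and consequently the convex function $\rho$ is of class $C^1$ on $E$. By (a) and the triangle inequality for $\rho^{1/2}$,
\begin{equation}\label{eq:grad}
|\rho'(x)y|\le2\Lambda\rho(x)^{1/2}\|y\|.
\end{equation}

Any mollification $\tilde\rho$ of $\rho$ inherits (b), so $\tilde\rho''(x)(y,y)\le2K^2\|y\|^2$. For $G=\sum_ih_i\otimes x_i$ with $(h_i)$ orthonormal and $x_i\in E$, it follows that
\[
\sum_i\tilde\rho''(x)(x_i,x_i)=\E\,\tilde\rho''(x)\Big(\sum_i\gamma_ix_i,\sum_i\gamma_ix_i\Big)\le2K^2\|G\|_{\gamma(H,X)}^2.
\]
Now let ${\rm d}v=g\ud W$ in $E$, with $g$ a step process. Apply It\^o's formula to $\tilde\rho(v)$ and let $\tilde\rho\to\rho$ locally in $C^1$. Almost surely, for all $r\le r'$, we obtain
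\begin{equation}\label{eq:ito}
\rho(v_{r'})\le\rho(v_r)+\int_r^{r'}\rho'(v_s)g_s\ud W_s+K^2\int_r^{r'}\|g_s\|_{\gamma(H,X)}^2\ud s.
\end{equation}

\smallskip
\emph{Step 2.} Let $g$ be a step process and let $0=t_0<\dots<t_n=T$. Put $\pi(s)=t_{j-1}$ for $s\in[t_{j-1},t_j)$, and $\pi(T)=T$. Define $v_0=0$ and
\[
v_t=v_{t_{j-1}}+\int_{t_{j-1}}^tg_s\ud W_s\quad(t_{j-1}\le t<t_j),\qquad v_{t_j}=S(t_j,t_{j-1})v_{t_j-}.
\]
This process takes its values in a finite-dimensional subspace. Set
\[
A_t=\Lambda^2\int_0^t\|g_s\|^2_{\gamma(H,X)}\ud s,\qquad L_t=\int_0^t\rho_{\pi(s)}'(v_s)g_s\ud W_s,\qquad Y=\delta A+L.
\]
Using \eqref{eq:ito} between the partition points and (c) at these points, we find
\[
\|v_t\|^2\le\rho_{\pi(t)}(v_t)\le Y_t,\qquad t\in[0,T].
\]
By \eqref{eq:grad},
\[
{\rm d}\langle L\rangle_t\le4\Lambda^2\rho_{\pi(t)}(v_t)\|g_t\|_{\gamma(H,X)}^2\ud t\le4Y_t\ud A_t.
\]
Theorem \ref{thm:comp} now gives $\|\sup_t\|v_t\|\,\|_p\le\Lambda\beta_{p,\delta}\|[g]\|_p$.

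\smallskip
\emph{Step 3.} Fix a finite set $F\subseteq[0,T]$, and take partitions containing $F$ whose mesh tends to $0$. For $t\in F$ we have $v_t=\int_0^tS(t,\pi(s))g_s\ud W_s$, which tends to $u_t$ in $L^2(\Omega;X)$ by \eqref{eq:L2}. By Fatou's lemma, \eqref{eq:max} holds for step processes with $C=\Lambda\beta_{p,\delta}$.

For step processes $u$ is continuous. By density, $g\mapsto u$ therefore extends to a map into $L^p(\Omega;C([0,T];X))$ with the same bound, and the extension agrees with the stochastic convolution at each fixed time. If $[g]$ is only finite almost surely, continuity follows by localisation.
\end{proof}

\subsection{Optimality of the constant}

\begin{proposition}\label{prop:lower}
Every $C_0$-evolution family satisfies $C_p(S)\ge\max\{b_p,M_Sz_p\}$ for all $0<p<\infty$.
\end{proposition}

\begin{proof}
Fix unit vectors $h\in H$ and $x\in X$, and times $s<t$. For $0<\eta<t-s$ consider the Brownian motion
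\[
B_r=\eta^{-1/2}(W_{s+\eta r}h-W_sh),\qquad r\in[0,1].
\]
Let $\tau\le1$ be a stopping time given by a fixed functional of $B$. The process $g=\eta^{-1/2}\one_{(s,s+\eta\tau]}h\otimes x$ has $[g]=\tau^{1/2}$. By \eqref{eq:L2} and strong continuity, as $\eta\downarrow0$,
\[
u_{s+\eta r}-B_{r\wedge\tau}x\to0\quad(0\le r\le1),\qquad u_t-B_\tau S(t,s)x\to0\qquad\text{in }L^2(\Omega;X).
\]
The law of $(B,\tau)$ does not depend on $\eta$. By Fatou's lemma, both $\|S(t,s)x\|\|B_\tau\|_p$ and $\|\max_{r\in F}|B_{r\wedge\tau}|\,\|_p$, for finite $F\subseteq[0,1]$, are at most $C_p(S)\|\tau^{1/2}\|_p$. By scaling, the condition $\tau\le1$ is no restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The family $\rho_t=\|\cdot\|^2$ is $(1,D)$-admissible. All assertions but the last now follow from Theorem \ref{thm:main}, Propositions \ref{prop:beta} and \ref{prop:lower}, and Corollary \ref{cor:BDG}.

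For the last, let $r=D^2+1$ and $X=L^r(\{-1,1\}^{\N})$, and let $e_j$ be the coordinate functions. With independent standard Gaussian variables $\gamma_j$ put
\[
x_1=\gamma_1\one,\qquad x_j=x_{j-1}+\gamma_j\,\frac{e_jx_{j-1}}{\|x_{j-1}\|}\quad(j\ge2).
\]
Then $x_n$ has the law of a stochastic integral $\int_0^Tg\ud W$ with $[g]^2=n$. Since $x_{j-1}$ does not depend on the $j$th coordinate,
\[
\|x_j\|^2=\|x_{j-1}\|^2\,\varphi(\gamma_j/\|x_{j-1}\|),\qquad\varphi(a):=\|\one+ae_1\|^2.
\]
We have $\varphi(a)\ge1+a^2$, so $\|x_j\|^2\ge\sum_{i\le j}\gamma_i^2$ and $\gamma_j/\|x_{j-1}\|\to0$ almost surely. Also $\varphi(a)=1+(r-1+o(1))a^2$ as $a\to0$. The strong law of large numbers gives $\|x_n\|^2/n\to D^2$ almost surely, and Fatou's lemma gives $C_p(I)\ge D$.
\end{proof}

\subsection{The non-contractive case}

Let $(\eps_j)$ be a Rademacher sequence. A \emph{scheme starting at time $t$} consists of times $t=t_0\le t_1\le\dots\le t_n\le T$, with $n\ge0$, and increments $d_j=\eps_jy_j$, where $y_j$ is an $X$-valued function of $\eps_1,\dots,\eps_{j-1}$. Equal times are allowed. For $x\in X$ put
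\[
f_0^x=x,\qquad f_j^x=S(t_j,t_{j-1})f^x_{j-1}+d_j.
\]
Let $\Gamma(S)\in[1,\infty]$ be the least constant such that all schemes satisfy
\begin{equation}\label{eq:discrete}
\E\max_{j\le n}\|f_j^0\|^2\le\Gamma(S)^2\sum_{j=1}^n\E\|d_j\|^2.
\end{equation}

\begin{lemma}\label{lem:disc}
For $2\le p<\infty$ we have $\Gamma(S)\le C_2(S)\le\sqrt2\,C_p(S)$.
\end{lemma}

\begin{proof}
Since $f_k^0=\sum_{j\le k}S(t_k,t_j)d_j$ depends continuously on the times, it suffices to prove \eqref{eq:discrete} when $0<t_1<\dots<t_n$. Let $h\in H$ be a unit vector and $B=Wh$. Take $\eta>0$ so small that the intervals $I_j=(t_j-\eta,t_j]$ are disjoint and contained in $[0,T]$.

We realise $\eps_j$ as the sign of the increment of $B$ over $I_j$. By martingale representation, $\eps_j=\int_{I_j}\phi_j\ud B$, where $\phi_j$ is adapted to the increments of $B$ in $I_j$ and $\E\int_{I_j}\phi_j^2=1$. The process $g=\sum_j\one_{I_j}\phi_j\,h\otimes y_j$ satisfies $\E[g]^2=\sum_j\E\|d_j\|^2$. By \eqref{eq:L2},
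\[
\E\|u_{t_k}-f_k^0\|^2\le c_X\sum_{j\le k}\E\sup_{s\in I_j}\|(S(t_k,s)-S(t_k,t_j))y_j\|^2,
\]
which tends to $0$ as $\eta\downarrow0$. The law of $f^0$ does not depend on $\eta$, so $\Gamma(S)\le C_2(S)$.

For the second inequality let $p>2$ and $C_p(S)<\infty$. We apply Lemma \ref{lem:leng} with $k=2/p$ to the variables $\max_{t\in F}\|u_t\|^p$ and $C_p(S)^p[g]^p$. Its hypothesis follows by applying \eqref{eq:max} to $g\one_{[0,\tau]}$, where $\tau$ is the first time at which $C_p(S)^p[g\one_{[0,\tau]}]^p=\la$, and $\tau=T$ if there is none. Indeed, the convolution of this process agrees with $u$ almost surely on $\{C_p(S)^p[g]^p<\la\}$.
\end{proof}

\begin{proposition}\label{prop:renorm}
Suppose that $\Gamma:=\Gamma(S)<\infty$. Let $0<\theta<1$, $\Lambda^2=M_S^2/(1-\theta)$ and $K^2=\Gamma^2/\theta$. Define
\[
\rho_t(x):=\sup\Big\{\E\max_{0\le j\le n}\|f_j^x\|^2-K^2\sum_{j=1}^n\E\|d_j\|^2\Big\},
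\]
where the supremum is over all schemes starting at time $t$. Then $(\rho_t)$ is $(\Lambda,K)$-admissible for $S$.
\end{proposition}

\begin{proof}
Call the expression in braces the \emph{payoff}. The scheme with $n=0$ gives $\rho_t(x)\ge\|x\|^2$. Since $f_j^x=S(t_j,t)x+f_j^0$, we have
\[
\|f_j^x\|^2\le\frac{M_S^2\|x\|^2}{1-\theta}+\frac{\|f_j^0\|^2}\theta,
\]
and \eqref{eq:discrete} gives $\rho_t(x)\le\Lambda^2\|x\|^2$. This proves (a).

Each payoff is convex in $x$, so $\rho_t$ is convex. Multiplying all increments by $\la\neq0$ shows that $\rho_t(\la x)=\la^2\rho_t(x)$. Together with (a), it follows that $\rho_t$ is the square of a norm.

A scheme starting at $t$ becomes a scheme starting at $s\le t$ if we prefix a step from $s$ to $t$ with zero increment. The payoff of the new scheme at $x$ is at least that of the old one at $S(t,s)x$. This proves (c).

For (b), take two schemes starting at $t$, to be used at $x+y$ and at $x-y$. Inserting additional times with zero increments does not decrease a payoff, so we may assume that both have the same times. Form a new scheme whose first step is at time $t$ and has increment $\eps_1y$. Let it continue with the first scheme if $\eps_1=1$ and with the second if $\eps_1=-1$. Its payoff at $x$ is at least the average of the two payoffs minus $K^2\|y\|^2$. Taking suprema gives (b).
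\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (2)$\Rightarrow$(1) is trivial. If (1) holds, Lemma \ref{lem:disc} and Proposition \ref{prop:renorm} provide an admissible family, and (3) holds with $|\cdot|_t=\rho_t^{1/2}$ and $D=K$. If (3) holds, a constant multiple of $(|\cdot|_t^2)$ is admissible, and Theorem \ref{thm:main} gives (2).

The lower bound in \eqref{eq:twosided} is contained in Proposition \ref{prop:lower} and Lemma \ref{lem:disc}. For the upper bound we may assume that $C_2(S)<\infty$. With the notation of Proposition \ref{prop:renorm}, Theorem \ref{thm:main} and Proposition \ref{prop:beta} give
\[
C_p(S)\le\Lambda\sqrt p+\sqrt{(p-1)\Lambda^2+K^2}\le2\Big(\frac{pM_S^2}{1-\theta}+\frac{\Gamma^2}{2\theta}\Big)^{1/2}.
\]
The minimum of the right-hand side over $\theta$ is $2M_S\sqrt p+\sqrt2\,\Gamma$, and $\Gamma\le C_2(S)$.

Now let $S$ come from a semigroup. If (4) holds, then (3) holds with $|x|_t=e^{-\omega t}|x|$. Conversely, assume (1) and let $\rho_t$ be as in Proposition \ref{prop:renorm}. Schemes can be shifted to earlier times, so $t\mapsto\rho_t(x)$ is non-increasing and hence measurable. The average $\rho=\frac1T\int_0^T\rho_t\ud t$ is the square of a norm satisfying (a) and (b), so this norm is equivalent to the given one and $2$-smooth. For $0<h<T$, (a) and (c) give
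\[
T\rho(S(h)x)\le h\Lambda^2M_S^2\|x\|^2+\int_h^T\rho_{t-h}(x)\ud t\le(T+h\Lambda^2M_S^2)\rho(x).
\]
Iterating with $h=t/n$ and letting $n\to\infty$, we obtain (4) with $2\omega=\Lambda^2M_S^2/T$.
\end{proof}

\section{An example on a Hilbert space}\label{sec:ex}

The semigroup of Theorem \ref{thm:C} is a multiplier on a conditional basis, a device that goes back to \cite{BC} and is used in \cite{VvW} for the opposite purpose.

For $l\ge0$ partition $\N=\{1,2,\dots\}$ into consecutive \emph{blocks} of length $2^l$. Let $E_l$ be the orthogonal projection in $\ell^2$ which averages over these blocks, and put $\Delta_l=E_l-E_{l+1}$. Let $X$ be the Hilbert space obtained by completing the finitely supported sequences $c_{00}$ in the norm
\[
\|x\|^2=\sum_{l\ge0}2^{-l/2}\|\Delta_lx\|_{\ell^2}^2.
\]
Let $(e_i)$ be the unit vectors. A direct computation gives a constant $c_0>0$ such that
\begin{equation}\label{eq:blocks}
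\Big\|\sum_{i\in I}e_i\Big\|^2=c_02^{n/2}\qquad\text{for every block $I$ of length $2^n$, }n\ge0.
\end{equation}
For $m\in\{0,1,\dots,\infty\}$ let $P_m$ denote multiplication by $\one_{\{i\le m\}}$.

We use L\'epingle's inequality \cite{Lep}: the $3$-variation $v$ of a real martingale $(N_k)_{k=0}^n$ with $N_0=0$ satisfies $\E v^2\le c\,\E N_n^2$. Here and below, $c$ denotes an absolute constant that may change from line to line.

\begin{lemma}\label{lem:stair}
Let $(d_j)_{j=1}^n$ be a martingale difference sequence with finitely many values, all in $c_{00}$. Then
\[
\E\sup_{k\le n}\ \sup_{m_1\le\dots\le m_k}\Big\|\sum_{j\le k}P_{m_j}d_j\Big\|^2\le c\sum_{j=1}^n\E\|d_j\|^2.
\]
\end{lemma}

\begin{proof}
Put $N_k=\sum_{j\le k}d_j$. For a non-decreasing map $\kappa:\N\to\{0,\dots,n\}$ define the sequence $F^\kappa$ by $F^\kappa(i)=N_{\kappa(i)}(i)$. Then $\sum_{j\le k}P_{m_j}d_j=N_k-F^\kappa$, where $\kappa(i)=\#\{j\le k:m_j<i\}$. The term $N_k$ corresponds to a constant $\kappa$. So it suffices to estimate $\E\sup_\kappa\|F^\kappa\|^2$.

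Write $F^\kappa=\sum_lF_l$ with $F_l(i)=(\Delta_lN_{\kappa(i)})(i)$. On a block $I$ of length $2^l$, the sequence $\Delta_lN_k$ has a constant value $N^I_k$. Let $v_I$ be the $3$-variation of the real martingale $N^I$, and put
\[
a_l^2=2^l\sum_{|I|=2^l}v_I^2.
\]
Then $\|F_l\|_{\ell^2}\le a_l$.

For $j<l$, split $I$ into its $2^{l-j-1}$ blocks $J$ of length $2^{j+1}$. Since $\kappa$ is monotone, the oscillations of $F_l$ on these blocks satisfy $\sum_J({\rm osc}_JF_l)^3\le v_I^3$. By H\"older's inequality,
\[
\|F_l-E_{j+1}F_l\|^2_{\ell^2(I)}\le2^{j+1}\sum_J({\rm osc}_JF_l)^2\le2^{2(j+1-l)/3}\,2^lv_I^2.
\]
As $\Delta_jE_{j+1}=0$, for all $j$ and $l$ we obtain $\|\Delta_jF_l\|_{\ell^2}\le\min\{1,2^{(j+1-l)/3}\}a_l$. Thus
\[
2^{-j/4}\|\Delta_jF^\kappa\|_{\ell^2}\le\sum_lw_{j-l}\,2^{-l/4}a_l,\qquad w_i:=2^{-i/4}\min\{1,2^{(i+1)/3}\}.
\]
The sequence $w$ is summable over $\mathbb Z$, so Young's inequality gives
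\[
\sup_\kappa\|F^\kappa\|^2\le c\sum_l2^{-l/2}a_l^2.
\]
By L\'epingle's inequality $\E a_l^2\le c\,\E\|\Delta_lN_n\|_{\ell^2}^2$. The expectation of the right-hand side is therefore at most $c\,\E\|N_n\|^2=c\sum_j\E\|d_j\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The case $n=1$ of Lemma \ref{lem:stair} shows that the $P_m$ are uniformly bounded, so $(e_i)$ is a Schauder basis of $X$. Put $\la_i=100^i$ and $S(t)e_i=e^{-\la_it}e_i$. The sequences $(e^{-\la_it})_i$ and $(\la_ite^{-\la_it})_i$ have uniformly bounded variation. Hence $S$ is a bounded analytic $C_0$-semigroup.

\smallskip
\emph{Step 1.} Let $m(t,r)=\#\{i:\la_it\le r\}$, which is non-increasing in $t$. Then $S(t)=\int_0^\infty P_{m(t,r)}e^{-r}\ud r$. For any scheme,
\[
f_k^0=\int_0^\infty\sum_{j\le k}P_{m(t_k-t_j,r)}d_j\,e^{-r}\ud r,
\]
and $m(t_k-t_j,r)$ is non-decreasing in $j$. Lemma \ref{lem:stair} and the density of $c_{00}$ give $\Gamma(S)<\infty$. By Proposition \ref{prop:renorm} and Theorem \ref{thm:main}, \eqref{eq:max} holds for all $p$ and $T$.

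\smallskip
\emph{Step 2.} Suppose that an equivalent inner product $(\cdot\,|\,\cdot)$, with norm $|\cdot|$, satisfies $|S(t)x|\le e^{\omega t}|x|$ for some $\omega\ge0$. Put $\mu_i=\la_i+\omega$. Differentiating $e^{-2\omega t}|S(t)x|^2$ at $t=0$ for $x\in c_{00}$, we see that the matrix $\big((\mu_i+\mu_j)(e_i|e_j)\big)_{i,j}$ is positive semidefinite.

Choose $i_0$ such that $\mu_{i+1}\ge49\mu_i$ for $i\ge i_0$. For $i,j\ge i_0$ we then have
\[
|(e_i|e_j)|\le\frac{2\sqrt{\mu_i\mu_j}}{\mu_i+\mu_j}|e_i||e_j|\le2\cdot7^{-|i-j|}|e_i||e_j|.
\]
Since $\sum_{k\ne0}2\cdot7^{-|k|}=\frac23$, it follows that
\[
\Big|\sum_{i\in I}e_i\Big|^2\ge\frac13\sum_{i\in I}|e_i|^2
\]
for every finite set $I\subseteq[i_0,\infty)$. For a block of length $2^n$, by \eqref{eq:blocks} the left-hand side has order $2^{n/2}$ and the right-hand side has order $2^n$. This is a contradiction for large $n$.
\end{proof}

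\end{document}
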